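\documentclass[oneside, reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\md}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\De}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Os}{\mathcal{O}_*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\abs}[1]{|#1|}

\allowdisplaybreaks

\title{An elementary proof of the linear instability of Kasner spacetimes}
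\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen has shown that, in the causal future of an observer in a non-flat Kasner spacetime of dimension $4$, linear gravitational perturbations decay towards the Big Bang modulo gauge and finitely many explicit solutions.
His proof rests on a microlocal theory of quasinormal modes.
We give a short proof that uses one rough energy estimate, Taylor's theorem and scalar ordinary differential equations.
When two Kasner exponents coincide, we also correct the list of explicit solutions: one coefficient has to be changed and one solution has to be added.
\end{abstract}

\maketitle

\parskip0ex
\tableofcontents

\section{Introduction}
\parskip1ex

In a recent paper \cite{P2026}, Petersen describes the linear instability of the $4$-dimensional Kasner spacetimes as it is seen by one observer going to the Big Bang.
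His main theorem \cite[Thm.~1.8]{P2026} writes every solution of the linearized Einstein vacuum equation in the causal future of the observer as the sum of a gauge solution, a combination of finitely many explicit solutions and a decaying remainder.
No symmetry is assumed.
The result is a linear counterpart of the instability predicted by Belinski\v{\i}, Khalatnikov and Lifshitz \cite{BKL1970}.

The proof in \cite{P2026} goes through an expansion in quasinormal modes, which are constructed in Vasy's framework \cite{V2013}.
This requires the global dynamics of the null geodesic flow, microlocal estimates at its saddle points, a Fredholm theory, the meromorphic continuation of a resolvent and semiclassical high-energy estimates.
We prove the theorem without any of these tools:
\begin{itemize}
	\item A rough energy estimate and Taylor's theorem reduce the problem to finitely many functions of time, namely the first few spatial derivatives of the solution along the observer, see Section~\ref{sec: estimates}.
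	\item These functions are removed one at a time by subtracting gauge solutions and explicit solutions, see Section~\ref{subsec: characterization}. No gauge condition is imposed during this process.
	\item The coefficients of the explicit solutions are detected by two gauge invariant linearized curvature quantities, which gives uniqueness, see Section~\ref{subsubsec: independence}.
\end{itemize}

The reason why so little analysis is needed is the following.
All spatial derivatives of a wave on a Kasner spacetime are bounded by the \emph{same} power of $t$, whereas the causal future of the observer shrinks like a positive power of $t$.
A spatial Taylor remainder of high order therefore decays in that region, however poor the original bound was.

\subsection{Kasner spacetimes}

We mostly keep the notation of \cite{P2026}.

\begin{definition} \label{def: Kasner}
A \emph{non-flat Kasner spacetime} of dimension $4$ is the manifold $M = (0, \infty)_t \times \R^3_x$ with the metric
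\[
	g = - \md t^2 + \sum_{j = 1}^3 t^{2p_j} \md x_j^2,
	\qquad
	\sum_{j = 1}^3 p_j = \sum_{j = 1}^3 p_j^2 = 1,
\]
where no $p_j$ equals $1$.
We label the coordinates so that $1 > p_1 \geq p_2 > 0 > p_3$.
\end{definition}

The metric is Ricci flat, and the level sets of $t$ are Cauchy hypersurfaces.
Put $q_j := 1 - p_j$, so that $0 < q_1 \leq q_2 < q_3$.
The Kasner relations give $p_1p_2 + p_1p_3 + p_2p_3 = 0$, and hence
\begin{equation} \label{eq: q relations}
	q_1 + q_2 = 1 + p_3, \qquad q_1 q_2 = p_3^2.
\end{equation}
In particular $p_3 \geq - \frac13$, with equality exactly when $p_1 = p_2$, in which case both equal $\frac23$.
We write
\[
	\pa_j := \pa_{x_j}, \qquad
	\theta := t \pa_t, \qquad
	E_j := t^{q_j} \pa_j, \qquad
	\T := - \theta - \sum_{j = 1}^3 q_j x_j \pa_j.
\]
For $\alpha \in \N_0^3$ we use the multi-index notation $x^\alpha$, $\pa^\alpha$, $E^\alpha$ and $\Lie_E^\alpha := \Lie_{E_1}^{\alpha_1} \Lie_{E_2}^{\alpha_2} \Lie_{E_3}^{\alpha_3}$, and we set $\abs{\alpha}_q := \sum_j \alpha_j q_j$.
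Norms of tensors refer to the Riemannian metric $\md t^2 + \sum_j t^{2p_j} \md x_j^2$.

The observer is the curve $\gamma(t) := (t, 0)$, and $J^+(\gamma)$ is the closure of its causal future.
For $\delta > 0$, let $J^+_\delta(\gamma) := J^+(\gamma) \cap \{t \leq \delta\}$.
As in \cite{P2026}, a smooth tensor on this closed set is the restriction of a smooth tensor on $M$.
Causal curves satisfy $\abs{\md x_j / \md t} \leq t^{-p_j}$, so
\begin{equation} \label{eq: cone}
	\abs{x_j} \leq t^{q_j}/q_j \quad \text{in } J^+(\gamma).
\end{equation}

\subsection{Main result}

We study symmetric $2$-tensors $u$ with $\De\Ric_g(u) = 0$.
For every vector field $X$, the tensor $\Lie_X g$ solves this equation, and is called a \emph{gauge solution}.

\subsubsection{The unstable solutions} \label{subsubsec: unstable}

With the convention $\xi \otimes_s \eta = \frac12(\xi \otimes \eta + \eta \otimes \xi)$, let
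\[
	s_{jk} := t^{2p_k} \md x_j \otimes_s \md x_k, \qquad j, k = 1, 2, 3.
\]
For any function $f$ of $x$ alone, we then have
\begin{equation} \label{eq: spatial gauge}
	\frac12 \Lie_{f \pa_k} g = \sum_{j = 1}^3 (\pa_j f) s_{jk}.
\end{equation}

\textbf{The linearized Kasner metric:}
The circle of Kasner exponents has the tangent vector $p' := (p_3 - p_2, p_1 - p_3, p_2 - p_1)$ at $(p_1, p_2, p_3)$.
The derivative of the metric in this direction is
\[
	g' := 2 \log(t) \sum_{j = 1}^3 p_j' s_{jj}.
\]

\textbf{Two polynomial families:}
For integers $1 \leq k \leq (p_2 - p_3)/q_1$, let
\begin{equation} \label{eq: v k}
	v_k := \sum_{0 \leq 2l \leq k} A_l \frac{t^{2lq_1} x_1^{k - 2l}}{(k - 2l)!} s_{23},
	\qquad
	A_l := \prod_{i = 1}^l \frac1{(2iq_1 + p_3 - p_2)^2 - (p_3 - p_2)^2}.
\end{equation}
Here $A_0 = 1$, and no denominator vanishes because $0 < 2iq_1 \leq p_2 - p_3$.
For $1 \leq k \leq (p_1 - p_3)/q_2$, exchanging the indices $1$ and $2$ in \eqref{eq: v k} defines $w_k$.

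\textbf{Two more solutions when $p_1 = p_2$:}
In this case only, let
\begin{align*}
	z &:= x_1 \Big( \frac49 x_2^2 t^{-\frac23} - 1 \Big) \md x_1 \otimes_s \md x_3 + x_2 \, \md x_2 \otimes_s \md x_3, \\
	g^\times &:= \log(t) s_{12}.
\end{align*}

All these tensors solve the linearized Einstein equation, see Lemma~\ref{le: solutions}.

\subsubsection{The linear instability of Kasner spacetimes}

The following is Petersen's theorem, with the corrections explained in Remark~\ref{rmk: corrections}.

\begin{thm}[The linear instability of Kasner spacetimes] \label{thm: main}
Let $(M, g)$ be as in Definition~\ref{def: Kasner} and let $K := \lfloor (p_2 - p_3)/(1 - p_1) \rfloor$.
Denote by $\fu_1, \hdots, \fu_n$ the solutions
\begin{itemize}
	\item $g', v_1, \hdots, v_K$, if $p_3 \in \left( - \frac27, 0 \right)$,
	\item $g', v_1, \hdots, v_K, w_2$, if $p_3 \in \left( - \frac13, - \frac27 \right]$,
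	\item $g', g^\times, v_1, v_2, v_3, w_2, w_3, z$, if $p_3 = - \frac13$.
\end{itemize}
There is an $\epsilon > 0$, depending only on the Kasner exponents, with the following property.
For every $\delta > 0$ and every $u \in C^\infty(J^+_\delta(\gamma))$ with $\De\Ric_g(u) = 0$, there are a smooth vector field $X$ on $M$ and unique constants $c_1, \hdots, c_n \in \R$ such that
\begin{equation} \label{eq: main}
	\Big| \Lie_{t\pa_t}^k \Lie_E^\alpha \Big( u - \Lie_X g - \sum_{i = 1}^n c_i \fu_i \Big) \Big| \leq C_{k, \alpha} t^\epsilon
	\quad \text{in } J^+_\delta(\gamma),
\end{equation}
for all $k \in \N_0$ and $\alpha \in \N_0^3$.
The same is true with $\Lie_\T$ in place of $\Lie_{t\pa_t}$.
The assertion fails if $\Lie_X g$ or any one of the $\fu_i$ is left out.
\end{thm}

An admissible $\epsilon$ is specified in \eqref{eq: epsilon}.

\begin{remark}[Comparison with the original statement] \label{rmk: corrections}
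For distinct exponents, Theorem~\ref{thm: main} is \cite[Thm.~1.8]{P2026}.
(Our $v_k$ and $w_k$ are those of \cite[Thm.~4.3]{P2026}. In the introduction of that paper, the formulas for their coefficients and for $p'$ contain transpositions.)
For $p_3 = - \frac13$ there are two differences.

Firstly, $z$ is printed in \cite{P2026} with $\frac16$ in place of $\frac49$.
The proof of Lemma~\ref{le: solutions} shows that only $\frac49$ gives a solution.

Secondly, $g^\times$ is missing from the list in \cite{P2026}.
Up to a factor, it is $g'$ rotated by the angle $\pi/4$ in the $(x_1, x_2)$-plane.
It arises because the equation $\theta^2 f = (p_1 - p_2)^2 f$, which appears in the proof of \cite[Thm.~4.1]{P2026}, has the solution $\log(t)$ when $p_1 = p_2$.
Without it, the third case is false for $u = g^\times$.
This follows from Proposition~\ref{prop: independence}, whose proof works with either coefficient in $z$.
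\end{remark}

\subsubsection{Relation to previous literature}

Linear perturbations of Kasner spacetimes were studied in synchronous gauge by Lifshitz and Khalatnikov \cite[App.~E]{LK1964}, and a later mode analysis is due to Kofman, Uzan and Pitrou \cite{KUP2011}.
For the linearized Einstein-scalar field system in the subcritical range, which excludes the spacetimes considered here, Li \cite{L2024} has developed a scattering theory.
We know of no proof of the main theorem of \cite{P2026} other than the original one.

The analytic ideas that we use are not new.
Ringstr\"om \cite{R2021} proves energy estimates on general silent Big Bang backgrounds, with a growth rate that does not depend on the number of derivatives, and then compares solutions in $J^+(\gamma)$ with solutions of a model ODE.
See also \cite{R2020}, and the expansions to all orders by Franco-Grisales \cite{FG2023}.
On de Sitter space, Hintz and Xie \cite[Sec.~2]{HX2022}, following \cite{V2010} and \cite[App.~C]{HV2018}, read off quasinormal modes from a rough energy estimate, an ODE analysis and a Taylor expansion at a point of the conformal boundary.
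Section~\ref{sec: estimates} is an anisotropic version of the first and the last of these steps.

From \cite{P2026} we take the explicit solutions and two ideas.
One is that $\pa_j$ commutes with the equation, which is combined there with a rough energy estimate to show that quasinormal modes are polynomials in $x$, see \cite[Cor.~3.4]{P2026}.
The other is to identify the leading coefficient of such a polynomial among the $x$-independent solutions and then to lower the degree, see \cite[Sec.~4.1 and 4.3]{P2026}.
Our point is that this reduction can be run directly on the Taylor coefficients of an arbitrary solution, so that quasinormal modes need never be constructed.
The uniqueness proof is an instance of the familiar principle that quantities which are constant on the background have gauge invariant linearizations, cf.~Stewart and Walker \cite{SW1974}.

No result of \cite{P2026} is used below.
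We do not reprove the intermediate theorems of that paper, such as the expansion to all orders and the theory for wave operators that do not commute with translations.

\subsection{Outline of the proof}

Write $h^{(\alpha)}(t) := \pa^\alpha h(t, 0)$ for the spatial derivatives of a tensor $h$ along the observer.
There are three steps.
\begin{enumerate}
	\item[Step 1] After a change of gauge, the solution $h$ satisfies $\abs{\pa^\alpha h} \leq C_\alpha t^{-N}$ with $N$ independent of $\alpha$ (Proposition~\ref{prop: rough}).
	It then decays like $t^\epsilon$ in $J^+_\delta(\gamma)$ as soon as every $h^{(\alpha)}$ is of size $t^{\epsilon - \abs\alpha_q}$, and only finitely many $\alpha$ can violate this bound (Lemma~\ref{le: Taylor}).
	\item[Step 2] If $\alpha$ has maximal length among those, then $h^{(\alpha)}$ solves the $x$-independent linearized Einstein equation up to a harmless error.
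	We solve this ODE (Proposition~\ref{prop: ODE}) and cancel the large part of $h^{(\alpha)}$ by an exact solution which is a polynomial of degree $\abs\alpha$ in $x$ (Lemma~\ref{le: extension}).
	Finitely many repetitions give \eqref{eq: main}.
	\item[Step 3] The $\fu_i$ are linearly independent modulo gauge solutions and decaying tensors (Proposition~\ref{prop: independence}).
\end{enumerate}

\section{Estimates at the Big Bang} \label{sec: estimates}

This section contains Step 1.
From now on $\delta > 0$ is fixed and $J := J^+_\delta(\gamma)$.

\subsection{Euler operators}

We identify tensors with their components in the orthonormal frame $e_0 := \pa_t$, $e_j := t^{-p_j} \pa_j$, and we let $\theta$, $E_j$ and $\pa_j$ act componentwise.
Greek frame indices run from $0$ to $3$ and Latin ones from $1$ to $3$.

\begin{definition}
An \emph{Euler operator} is a polynomial in $\theta, E_1, E_2, E_3$ with constant matrix coefficients.
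For $\beta \in \R$, we write $h \in \Os(t^\beta)$ if $\abs{\theta^k E^\alpha h} \leq C_{k, \alpha} t^\beta$ in $J$ for all $k$ and $\alpha$.
\end{definition}

Since $[\theta, E_j] = q_j E_j$ and $[E_j, E_k] = 0$, every Euler operator is a combination of the $\theta^k E^\alpha$ and preserves $\Os(t^\beta)$.
The only non-zero covariant derivatives of the frame are given by $t\nabla_{e_j} e_0 = p_j e_j$ and $t\nabla_{e_j} e_j = p_j e_0$.
Hence $t\nabla$ and $t^2 \nabla^2$ are Euler operators, and $t^2 \Rm$ has constant components, where $\Rm$ is the curvature $(0,4)$-tensor.
The linearized curvature $\De\Rm_g(h)$ is a linear combination of components of $\nabla^2 h$ and $\Rm \otimes h$, see \cite[Thm.~1.174]{B1987}.
Therefore $t^2 \De\Rm_g$ and
\[
	P := t^2 \De\Ric_g
\]
are Euler operators.

\begin{remark} \label{rmk: Lie}
Both versions of \eqref{eq: main} say precisely that the tensor in brackets is in $\Os(t^\epsilon)$.
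Indeed, $[\theta, e_\mu]$ and $[E_j, e_\mu]$ have constant components, so $\Lie_\theta - \theta$ and $\Lie_{E_j} - E_j$ are constant matrices.
By induction on the order, each of the families $\{\theta^k E^\alpha\}$ and $\{\Lie_\theta^k \Lie_E^\alpha\}$ can be expressed by the other with constant coefficients.
Moreover, $\Lie_\T = - \theta - \sum_j q_j y_j E_j - 2$ on $2$-tensors, where the functions $y_j := t^{-q_j} x_j$ satisfy $\theta y_j = - q_j y_j$ and $E_k y_j = \delta_{jk}$.
The same induction thus applies to $\{\Lie_\T^k \Lie_E^\alpha\}$, with coefficients that are polynomials in $y$.
These are bounded in $J$ by \eqref{eq: cone}.
\end{remark}

\subsection{The rough energy estimate}

\begin{definition}
A smooth tensor $h$ on $M$ is \emph{tame} if there is an $N \in \R$ such that $t^N \theta^k \pa^\alpha h$ is bounded on $(0, \delta] \times B$, for all $k$, all $\alpha$ and all bounded sets $B \subset \R^3$.
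\end{definition}

Tameness is preserved by sums, by Euler operators, and by multiplication with $x_j$, $\log(t)$ and powers of $t$.
In particular, the $\fu_i$ are tame, and so is $\Lie_Y g$ for every tame vector field $Y$.

\begin{prop} \label{prop: rough}
If $u \in C^\infty(J)$ and $Pu = 0$, then there are a smooth vector field $X$ on $M$ and a tame symmetric $2$-tensor $h$ such that $u = \Lie_X g + h$ in $J$.
\end{prop}

The proof uses two textbook facts.
The first is that, on a Ricci flat manifold, the vector field $V(h) := \mathrm{div}_g \left( h - \frac12 \tr_g(h) g \right)^\sharp$ satisfies
\begin{equation} \label{eq: wave gauge}
	2 \De\Ric_g(h) = \Box_L h + \Lie_{V(h)} g,
	\qquad
	V(\Lie_X g) = - \nabla^*\nabla X,
\end{equation}
where $\Box_L h$ is the sum of $\nabla^*\nabla h$ and a contraction of $\Rm \otimes h$, see \cite[Thm.~1.174]{B1987}.
The second is the solution of the Cauchy problem on globally hyperbolic spacetimes, see \cite[Ch.~12]{R2009}.
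A linear tensor wave equation on $M$, with smooth coefficients, smooth source and smooth Cauchy data on $\{t = \delta\}$, has a unique smooth solution on $M$.
This solution vanishes at a point $o \in \{t \leq \delta\}$ if the source and the data vanish in $J^+(o) \cap \{t \leq \delta\}$.

\begin{proof}[Proof of Proposition~\ref{prop: rough}]
Extend $u$ smoothly to $M$ and solve $\nabla^*\nabla X = - V(u)$ on $M$.
By \eqref{eq: wave gauge}, we have $\Box_L(u - \Lie_X g) = 0$ in $J$.
Let $h$ solve $\Box_L h = 0$ on $M$, with compactly supported symmetric Cauchy data that agree with those of $u - \Lie_X g$ on the compact set $J \cap \{t = \delta\}$.
Since $J^+(o) \cap \{t \leq \delta\} \subset J$ for all $o \in J$, we get $h = u - \Lie_X g$ in $J$.

It remains to show that $h$ is tame.
It has compact support at each time $t \leq \delta$, and its equation has the form
\begin{equation} \label{eq: wave}
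	\theta^2 h - \sum_{j} E_j^2 h = Qh,
\end{equation}
where $Q$ is an Euler operator of order at most one.
Let
\[
	\cE(t) := \int_{\R^3} \Big( \abs{h}^2 + \abs{\theta h}^2 + \sum_j \abs{E_j h}^2 \Big) \md x.
\]
An integration by parts gives
\[
	\frac12 \theta \cE
	= \int_{\R^3} \Big( \langle \theta h, h + Qh \rangle + \sum_j q_j \abs{E_j h}^2 \Big) \md x
	\geq - N \cE,
\]
with $N$ depending only on $Q$.
Hence $\cE(t) \leq (\delta/t)^{2N} \cE(\delta)$ for $t \leq \delta$.
Every $\pa^\alpha h$ also solves \eqref{eq: wave}, and so obeys this estimate with the same $N$.
By Sobolev embedding, $t^N \theta^k \pa^\alpha h$ is bounded on $(0, \delta] \times \R^3$ for $k \leq 1$ and all $\alpha$.
For $k \geq 2$ the same follows from \eqref{eq: wave} by induction, since the $t^{q_j}$ are bounded on $(0, \delta]$.
\end{proof}

\subsection{Taylor expansion along the observer}

Let $\Lambda := \{-1\} \cup \{p_k - p_j \mid j, k = 1, 2, 3\}$, and note that $0 \in \Lambda$.
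As all $q_j$ are positive, we can fix an $\epsilon > 0$ such that
\begin{equation} \label{eq: epsilon}
	\lambda + \abs\alpha_q \notin (0, \epsilon] \quad \text{for all } \lambda \in \Lambda \text{ and } \alpha \in \N_0^3.
\end{equation}
We regard $h^{(\alpha)}(t) = \pa^\alpha h(t, 0)$ as an $x$-independent tensor on $M$.
We call $\alpha$ \emph{good} for $h$ if
\[
	h^{(\alpha)} \in \Os\big( t^{\epsilon - \abs\alpha_q} \big),
\]
and \emph{bad} otherwise.

\begin{lemma} \label{le: Taylor}
A tame tensor $h$ has finitely many bad multi-indices.
If it has none, then $h \in \Os(t^\epsilon)$.
\end{lemma}

\begin{proof}
With $N$ as in the definition of tameness, every $\alpha$ with $\abs\alpha_q \geq N + \epsilon$ is good.
This proves the first claim.
For the second, choose $L \in \N$ with $L q_1 \geq N + \epsilon$.
Taylor's theorem gives
\[
	\theta^k \pa^\alpha h(t, x) = \sum_{\abs\omega < L} \frac{x^\omega}{\omega!} \theta^k h^{(\alpha + \omega)}(t) + O\big( \abs{x}^L t^{-N} \big)
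\]
in $J$.
By \eqref{eq: cone}, each term of the sum is $O(t^{\epsilon - \abs\alpha_q})$ and the remainder is $O(t^\epsilon)$.
Since $E^\alpha = t^{\abs\alpha_q} \pa^\alpha$, the claim follows.
\end{proof}

\section{The linearized Einstein equation} \label{sec: Einstein}

In this section we carry out Steps 2 and 3.
We need to know $P$ explicitly only on tensors without time components.

\begin{lemma} \label{le: P}
If $h_{0\mu} = 0$ for all $\mu$, then
\begin{align}
	2 (Ph)_{00} &= - \sum_i (\theta - 1 + 2p_i) \theta h_{ii}, \label{eq: 00} \\
	2 (Ph)_{0j} &= \sum_i \big( E_i (\theta + p_i - p_j) h_{ij} - E_j (\theta + p_i - p_j) h_{ii} \big), \label{eq: 0j} \\
	2 (Ph)_{ij} &= \big( \theta^2 - (p_i - p_j)^2 \big) h_{ij} + \delta_{ij} p_j \theta \tr h \nonumber \\*
		&\qquad + \sum_k \big( E_k E_i h_{jk} + E_k E_j h_{ik} - E_k^2 h_{ij} - E_i E_j h_{kk} \big). \label{eq: ij}
\end{align}
\end{lemma}

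\begin{proof}
Consider a metric $- \md t^2 + G$, where $G$ is a $t$-dependent metric on $\R^3$ with connection $\bar\nabla$, Christoffel symbols $\Gamma$ and Ricci tensor $\overline\Ric$.
Put $\kappa := \frac12 G^{-1} \theta G$.
The coordinate components of the spacetime Ricci tensor are (see \cite[\S 97]{LL1975})
\begin{align*}
	t^2 \Ric_{00} &= - (\theta - 1) \tr \kappa - \tr (\kappa^2), \\
	t \, \Ric_{0j} &= \textstyle \sum_i \bar\nabla_i \kappa^i{}_j - \pa_j \tr \kappa, \\
	t^2 \Ric^i{}_j &= (\theta - 1 + \tr \kappa) \kappa^i{}_j + t^2 \overline\Ric{}^i{}_j.
\end{align*}
At $g$, we have $\kappa = \mathrm{diag}(p_1, p_2, p_3)$ and $\Gamma = 0$.
Denoting the variation in the direction $h$ by a dot, we find, without summation,
\[
	\dot G_{ij} = t^{p_i + p_j} h_{ij},
	\qquad
	2 \dot\kappa^i{}_j = t^{p_j - p_i} (\theta + p_i - p_j) h_{ij},
	\qquad
	2 \dot\Gamma^i_{ij} = \pa_j h_{ii}.
\]
The variation of $\bar\nabla_i \kappa^i{}_j$ is $\pa_i \dot\kappa^i{}_j + (p_j - p_i) \dot\Gamma^i_{ij}$.
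Inserting these expressions and passing to frame components gives the three formulas.
The sum over $k$ in \eqref{eq: ij} is the usual linearization of $2t^2 \overline\Ric$ at a flat metric.
\end{proof}

\subsection{Approximate solutions with no spatial dependence}

\begin{prop} \label{prop: ODE}
Let $\beta \in \R \setminus \Lambda$, and let $h$ be a tame $x$-independent symmetric $2$-tensor with $Ph \in \Os(t^\beta)$.
Then there is a tame $x$-independent vector field $Y$ such that, modulo $\Os(t^\beta)$, the tensor $h$ is a linear combination of
\begin{equation} \label{eq: list}
	\Lie_Y g, \qquad s_{jk} \quad (j, k = 1, 2, 3), \qquad g', \qquad g^\times \quad (\text{only if } p_1 = p_2).
\end{equation}
\end{prop}

\begin{proof}
Write $\equiv$ for equality modulo $\Os(t^\beta)$.
If $\lambda \neq \beta$ and $r(t) \equiv 0$, then $(\theta - \lambda) f = r$ has a solution $f \equiv 0$, namely
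\[
	f(t) = t^\lambda \int_{t_0}^t \tau^{- \lambda - 1} r(\tau) \, \md \tau,
\]
with $t_0 = 0$ if $\lambda < \beta$ and $t_0 = \delta$ if $\lambda > \beta$.
By iteration, we obtain the following for any polynomial $\pi$ with roots in $\Lambda$: if $\pi(\theta) f \equiv 0$, then $f \equiv f_0$ for an exact solution of $\pi(\theta) f_0 = 0$.

A vector field $Y = Y^0(t) \pa_t + \sum_j Y^j(t) \pa_j$ satisfies $(\Lie_Y g)_{00} = - 2 \pa_t Y^0$ and $(\Lie_Y g)_{0j} = t^{p_j} \pa_t Y^j$.
Integrating from $t = \delta$, we find a tame $Y$ with $(\Lie_Y g)_{0\mu} = h_{0\mu}$.
We may therefore assume that $h_{0\mu} = 0$ and use Lemma~\ref{le: P}.

The trace of \eqref{eq: ij} gives $\theta (\theta + 1) \tr h \equiv 0$, so $\tr h \equiv C + C'/t$ for some constants $C, C'$.
The only non-zero components of $\Lie_{\pa_t} g$ are $(\Lie_{\pa_t} g)_{jj} = 2p_j/t$.
After subtracting a multiple of this gauge solution, we thus have $\theta \tr h \equiv 0$, and \eqref{eq: ij} decouples into
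\[
	\big( \theta^2 - (p_i - p_j)^2 \big) h_{ij} \equiv 0.
\]
The exact solutions are spanned by $t^{\pm(p_i - p_j)}$ if $p_i \neq p_j$, and by $1$ and $\log(t)$ if $p_i = p_j$.
The $jk$-component of $s_{jk}$ is a non-zero multiple of $t^{p_k - p_j}$, so there are constants with
\[
	h \equiv \sum_{j, k} c_{jk} s_{jk} + c \, g^\times + 2 \log(t) \sum_j d_j s_{jj},
\]
where the middle term is present only if $p_1 = p_2$.
If $\beta < 0$, the last sum can be dropped.
If $\beta > 0$, we insert $\theta h_{jj} \equiv 2 d_j$ into $\theta \tr h \equiv 0$ and into \eqref{eq: 00}.
Since no non-zero constant lies in $\Os(t^\beta)$, we get $\sum_j d_j = \sum_j p_j d_j = 0$.
Hence $(d_1, d_2, d_3)$ is a multiple of $p'$, and the last term is a multiple of $g'$.
\end{proof}

\subsection{The explicit unstable solutions}

Both the field equation and the gauge invariant used below involve the function
\[
	\phi(h) := E_1 h_{23} - E_2 h_{13} = \pa_1 \big( h(\pa_2, \pa_3) \big) - \pa_2 \big( h(\pa_1, \pa_3) \big).
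\]
The two expressions agree because $q_1 = p_2 + p_3$ and $q_2 = p_1 + p_3$.

\subsubsection{Verification and enumeration}

\begin{lemma} \label{le: solutions}
The tensors $g', g^\times, v_k, w_k$ and $z$ of Section~\ref{subsubsec: unstable} lie in the kernel of $P$.
\end{lemma}

\begin{proof}
For $g'$ and $g^\times$ this is immediate from Lemma~\ref{le: P}.
The other tensors are independent of $x_3$, and their only non-zero components are $h_{13} = h_{31}$ and $h_{23} = h_{32}$.
For such $h$, Lemma~\ref{le: P} reduces $Ph = 0$ to
\begin{gather*}
	\big( \theta^2 - (p_1 - p_3)^2 \big) h_{13} = - E_2 \phi(h),
	\qquad
	\big( \theta^2 - (p_2 - p_3)^2 \big) h_{23} = E_1 \phi(h), \\
	E_1 (\theta + p_1 - p_3) h_{13} + E_2 (\theta + p_2 - p_3) h_{23} = 0.
\end{gather*}
For $h = 2v_k$, we have $h_{13} = 0$ and $h_{23} = \sum_l A_l t^{2lq_1 + p_3 - p_2} x_1^{k - 2l}/(k - 2l)!$.
The first and third equations are trivial, and the second is the recursion $\big( (2lq_1 + p_3 - p_2)^2 - (p_3 - p_2)^2 \big) A_l = A_{l - 1}$.
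The case of $w_k$ is symmetric.

For $h = 2z$, we have $p_1 - p_3 = p_2 - p_3 = 1$, $q_1 = q_2 = \frac13$ and
\[
	h_{13} = c \, x_1 x_2^2 t^{-1} - x_1 t^{-\frac13},
	\qquad
	h_{23} = x_2 t^{-\frac13},
	\qquad
	\phi(h) = - 2c \, x_1 x_2 t^{-\frac23},
\]
with $c = \frac49$.
The third equation reads $- \frac23 + \frac23 = 0$, and each of the first two is equivalent to $2c = \frac89$.
\end{proof}

The three cases of Theorem~\ref{thm: main} can be treated together by means of the index set
\[
	I := \{ (a, b) \in \mathbb{Z}^2 \mid a, b \geq 1, \ a q_1 + b q_2 \leq q_3 \}.
\]

\begin{lemma} \label{le: enumeration}
Put $U_{a1} := v_a$, $U_{1b} := w_b$ for $b \geq 2$, and $U_{22} := z$.
Then the $U_{ab}$ with $(a, b) \in I$ are exactly the $\fu_i$ other than $g'$ and $g^\times$.
Each $U_{ab}$ is a polynomial in $x$ whose part of top degree is a non-zero constant multiple of one of the two tensors
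\begin{equation} \label{eq: top parts}
	x_1^{a - 1} x_2^b s_{13}, \qquad x_1^a x_2^{b - 1} s_{23}.
\end{equation}
\end{lemma}

\begin{proof}
The conditions $(a, 1) \in I$ and $(1, b) \in I$ describe the ranges in which $v_a$ and $w_b$ were defined, and the first means $a \leq K$.
By \eqref{eq: q relations}, $(1, 2) \in I$ if and only if $q_2 \leq 2 \abs{p_3}$.
Since $q_2 \geq \abs{p_3}$ and $1 + p_3 = q_2 + p_3^2/q_2$, this is equivalent to $1 + p_3 \leq \frac52 \abs{p_3}$, that is, to $p_3 \leq - \frac27$.
Any other element of $I$ has $b \geq 2$ and $a + b \geq 4$.
This forces $2(q_1 + q_2) \leq q_3$, that is, $p_3 = - \frac13$.
In that case $(q_1, q_2, q_3) = (\frac13, \frac13, \frac43)$, and $I$ consists of the six pairs with $a + b \leq 4$.
The last assertion is read off from the definitions.
\end{proof}

\subsubsection{Linear independence modulo gauge} \label{subsubsec: independence}

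\begin{prop} \label{prop: independence}
Let $X$ be any smooth vector field and let $\eta > 0$.
If $\Lie_X g + \sum_i c_i \fu_i \in \Os(t^\eta)$, then all $c_i$ vanish.
\end{prop}

The proof uses the following two gauge invariants.

\begin{lemma} \label{le: invariants}
There are scalar-valued Euler operators $\cB$ and $\cS$ which annihilate all gauge solutions, such that
\begin{enumerate}
	\item $\cB(h) = (\theta - q_3) \phi(h)$ whenever $h_{0\mu} = 0$ for all $\mu$ and $\pa_3 h = 0$,
	\item $\cS(g')$ is a positive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_{\mu\nu\rho\sigma} := g_{\mu\rho} g_{\nu\sigma} - g_{\mu\sigma} g_{\nu\rho}$, and let $F$ be either $\Rm$ or $W$.
Both depend naturally on the metric, so $\De F_g(\Lie_X g) = \Lie_X F$.
The frame $e_\mu$ is kept fixed when the metric varies.
At $g$, the components of $F$ depend only on $t$, and the reflections $x_j \mapsto - x_j$ are isometries.
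Hence $F_{\mu\nu\rho\sigma} = 0$ unless $\{\mu, \nu\} = \{\rho, \sigma\}$.
Writing $[X, e_\mu] = \sum_\nu f_\mu^\nu e_\nu$, we deduce that
\begin{equation} \label{eq: Lie F}
	(\Lie_X F)_{1230} = 0,
	\qquad
	(\Lie_X F)_{0j0j} = X(F_{0j0j}) - 2 (f_0^0 + f_j^j) F_{0j0j}.
\end{equation}

(1) By \eqref{eq: Lie F}, the Euler operator
\[
	h \mapsto 2 t^2 \De\Rm_g(h)_{1230} = 2t \, \De\Rm_g(h)(\pa_1, \pa_2, \pa_3, \pa_t)
\]
annihilates gauge solutions.
For a metric $- \md t^2 + G$ as in the proof of Lemma~\ref{le: P}, the Codazzi equation says that $2t \, \Rm(\pa_1, \pa_2, \pa_3, \pa_t)$ equals, up to a sign convention,
\[
	\bar\nabla_1 (\theta G)_{23} - \bar\nabla_2 (\theta G)_{13}
	= \theta (\pa_1 G_{23} - \pa_2 G_{13}) - \sum_l \big( \Gamma^l_{13} \theta G_{2l} - \Gamma^l_{23} \theta G_{1l} \big).
\]
If $\pa_3 h = 0$, then $G_{22} \dot\Gamma^2_{13} = - G_{11} \dot\Gamma^1_{23} = \frac12 \phi(h)$.
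The variation of the right-hand side is therefore $(\theta - p_2 - p_1) \phi(h) = (\theta - q_3) \phi(h)$.
We let $\cB$ be the above operator with the appropriate sign.

(2) Up to a sign convention, $S_j := \Rm_{0j0j}/W_{0j0j}$ is the sectional curvature of the plane spanned by $\pa_t$ and $\pa_j$.
For a Kasner metric it equals $\pm p_j q_j t^{-2}$.
Since $p_1 q_1 = - p_2 p_3$ and $p_2 q_2 = - p_1 p_3$, we get $S_1/S_2 = p_2/p_1$, which is constant on $M$.
Let $\cS$ be the linearization of $\log(S_1/S_2)$ at $g$.
It is a constant linear combination of the $t^2 \De\Rm_g(h)_{0j0j}$ and $\De W_g(h)_{0j0j}$, hence an Euler operator.
By \eqref{eq: Lie F},
\[
	\cS(\Lie_X g) = X \big( \log(S_1/S_2) \big) = 0.
\]
Finally, $g'$ is tangent to the family of Kasner metrics, so
\[
	\cS(g') = \frac{p_2'}{p_2} - \frac{p_1'}{p_1} = \frac{p_1 - p_3}{p_2} + \frac{p_2 - p_3}{p_1} > 0. \qedhere
\]
\end{proof}

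\begin{proof}[Proof of Proposition~\ref{prop: independence}]
Let $m := \sum_i c_i \fu_i$.
By Lemma~\ref{le: invariants}, $\cB(m) = \cB(\Lie_X g + m) \in \Os(t^\eta)$.
Suppose that some $U_{ab}$ has a non-zero coefficient in $m$, and choose one with $a + b$ maximal.
By \eqref{eq: top parts}, the part of top degree of $\phi(U_{ab})$ is a non-zero multiple of $t^{2p_3} x_1^{a - 1} x_2^{b - 1}$.
These monomials differ for different elements of $I$, and $\phi(g') = \phi(g^\times) = 0$.
Using $2p_3 = q_1 + q_2 - q_3$, we obtain
\[
	E_1^{a - 1} E_2^{b - 1} \cB(m) = C (2p_3 - q_3) \, t^{a q_1 + b q_2 - q_3}
\]
with $C \neq 0$.
Here $2p_3 - q_3 < 0$ and the exponent is at most $0$, which contradicts $\cB(m) \in \Os(t^\eta)$.

Thus $m$ is a multiple of $g'$ or, if $p_1 = p_2$, a combination of
\[
	g' = 2 t^{\frac43} \log(t) (\md x_2^2 - \md x_1^2)
	\quad \text{and} \quad
	g^\times = t^{\frac43} \log(t) \, \md x_1 \otimes_s \md x_2.
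\]
In the second case, a rotation of the $(x_1, x_2)$-plane diagonalizes $m$ and so turns it into a multiple of $g'$.
Such a rotation preserves $g$, $J$ and $\Os(t^\eta)$.
In both cases we may therefore assume that $m = c g'$.
The constant $c \, \cS(g') = \cS(\Lie_X g + m)$ then lies in $\Os(t^\eta)$, so $c = 0$.
\end{proof}

\subsection{Characterization of the linear instability} \label{subsec: characterization}

Let $\cZ$ be the vector space spanned by $\fu_1, \hdots, \fu_n$ and all $\Lie_Y g$ with $Y$ tame.
Its elements are tame and, by Lemma~\ref{le: solutions}, lie in the kernel of $P$.

\subsubsection{Solutions with a prescribed leading term}

For $\alpha \in \N_0^3$, let $\cZ_\alpha$ be the vector space of those $x$-independent tensors $m$ for which $x^\alpha m$ differs from an element of $\cZ$ by a polynomial in $x$ of degree less than $\abs\alpha$.
The coefficients of this polynomial may depend on $t$.

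\begin{lemma} \label{le: extension}
For every $\alpha \in \N_0^3$ and every tame $x$-independent $Y$, each tensor in \eqref{eq: list} lies in $\cZ_\alpha$ or in $\Os\big( t^{\epsilon - \abs\alpha_q} \big)$.
\end{lemma}

\begin{proof}
The identity $\Lie_{x^\alpha Y} g = x^\alpha \Lie_Y g + 2 \, \md(x^\alpha) \otimes_s Y^\flat$ shows that $\Lie_Y g \in \cZ_\alpha$.
The tensors $g'$ and $g^\times$ lie in $\cZ_0$.
If $\alpha \neq 0$, they lie in $\Os(t^{\epsilon - \abs\alpha_q})$, since they grow logarithmically and $\abs\alpha_q > \epsilon$ by \eqref{eq: epsilon}.

Assume now that $s_{jk} \notin \Os(t^{\epsilon - \abs\alpha_q})$.
Since $s_{jk} \in \Os(t^{p_k - p_j})$, we have $p_k - p_j + \abs\alpha_q < \epsilon$, and then $p_k - p_j + \abs\alpha_q \leq 0$ by \eqref{eq: epsilon}.
In terms of the monomial $x^\omega := x_j x^\alpha$, this reads
\[
	\abs\omega_q \leq q_k.
\]

\textbf{Case 1:} $x^\omega$ is a power of $x_j$.
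By \eqref{eq: spatial gauge}, $x^\alpha s_{jk}$ is a multiple of $\Lie_{x^\omega \pa_k} g \in \cZ$.

\textbf{Case 2:} $x^\omega$ contains at least two different variables.
Each variable $x_i$ in it then satisfies $q_i < q_k$.
Hence $k = 3$ and $x^\omega = x_1^a x_2^b$ with $(a, b) \in I$, and $x^\alpha s_{jk}$ is one of the two tensors in \eqref{eq: top parts}.
By Lemma~\ref{le: enumeration}, one of these two lies in $\cZ$ up to terms of lower degree.
So does the other, because \eqref{eq: spatial gauge} gives
\[
	a \, x_1^{a - 1} x_2^b s_{13} + b \, x_1^a x_2^{b - 1} s_{23} = \frac12 \Lie_{x^\omega \pa_3} g \in \cZ.
\]
In both cases, $s_{jk} \in \cZ_\alpha$.
\end{proof}

\subsubsection{Proving the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\epsilon$ be as in \eqref{eq: epsilon}.
By Proposition~\ref{prop: rough} and Remark~\ref{rmk: Lie}, the existence of $X$ and the $c_i$ follows once we show that every tame $h$ with $Ph = 0$ in $J$ lies in $\cZ + \Os(t^\epsilon)$.

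By Lemma~\ref{le: Taylor}, $h$ has finitely many bad multi-indices, and we are done if there are none.
Otherwise, choose a bad $\alpha$ with $\abs\alpha$ maximal and put $\beta := \epsilon - \abs\alpha_q$.
By \eqref{eq: epsilon}, $\beta \notin \Lambda$.
Since $P$ is an Euler operator, it can be written as $P = \sum_{\abs\omega \leq 2} t^{\abs\omega_q} P_\omega(\theta) \pa^\omega$ with matrix polynomials $P_\omega$.
At each time $t \leq \delta$, the set $J$ contains a neighbourhood of $x = 0$.
We may thus apply $\pa^\alpha$ to $Ph = 0$ and evaluate at $x = 0$, which gives
\[
	P \big( h^{(\alpha)} \big) = P_0(\theta) h^{(\alpha)} = - \sum_{\omega \neq 0} t^{\abs\omega_q} P_\omega(\theta) h^{(\alpha + \omega)} \in \Os(t^\beta),
\]
because all the $\alpha + \omega$ on the right are good.
Proposition~\ref{prop: ODE} and Lemma~\ref{le: extension} now provide an $m \in \cZ_\alpha$ with $h^{(\alpha)} - m \in \Os(t^\beta)$.
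Choose $\zeta \in \cZ$ such that $\zeta - x^\alpha m/\alpha!$ is a polynomial in $x$ of degree less than $\abs\alpha$.
Then $\zeta^{(\alpha)} = m$, and $\zeta^{(\omega)} = 0$ for all other $\omega$ with $\abs\omega \geq \abs\alpha$.

The tensor $h - \zeta$ is again tame and solves $P(h - \zeta) = 0$ in $J$.
It has no bad multi-index of length greater than $\abs\alpha$, and it has one fewer of length $\abs\alpha$ than $h$.
There are only finitely many multi-indices of each length, so after finitely many repetitions no bad one is left.
By Lemma~\ref{le: Taylor}, $h \in \cZ + \Os(t^\epsilon)$.

Applying Proposition~\ref{prop: independence} to the difference of two expansions of $u$ shows that the $c_i$ are unique.
In particular, $u = \fu_i$ has no expansion in which $\fu_i$ is left out.
Finally, $\Lie_X g$ cannot be left out for $u = \Lie_{\pa_t} g$, since $u_{11} = 2p_1/t$, whereas the diagonal components of the $\fu_i$ grow at most logarithmically.
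\end{proof}

\begin{thebibliography}{KUP11}

\bibitem[BKL70]{BKL1970}
V.~A.~Belinski\v{\i}, I.~M.~Khalatnikov and E.~M.~Lifshitz,
\emph{Oscillatory approach to a singular point in the relativistic cosmology},
Adv. Phys. \textbf{19} (1970), 525--573.

\bibitem[Bes87]{B1987}
A.~L.~Besse,
\emph{Einstein manifolds},
Springer, Berlin, 1987.

\bibitem[FG23]{FG2023}
A.~Franco-Grisales,
\emph{Asymptotics of solutions to silent wave equations},
arXiv:2310.03582.

\bibitem[HV18]{HV2018}
P.~Hintz and A.~Vasy,
\emph{The global non-linear stability of the Kerr--de Sitter family of black holes},
Acta Math. \textbf{220} (2018), 1--206.

\bibitem[HX22]{HX2022}
P.~Hintz and Y.~Xie,
\emph{Quasinormal modes of small Schwarzschild--de Sitter black holes},
J. Math. Phys. \textbf{63} (2022), arXiv:2105.02347.

\bibitem[KUP11]{KUP2011}
L.~Kofman, J.-P.~Uzan and C.~Pitrou,
\emph{Perturbations of generic Kasner spacetimes and their stability},
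J. Cosmol. Astropart. Phys. (2011), arXiv:1102.3071.

\bibitem[LL75]{LL1975}
L.~D.~Landau and E.~M.~Lifshitz,
\emph{The classical theory of fields}, 4th ed.,
Pergamon Press, Oxford, 1975.

\bibitem[Li24]{L2024}
W.~Li,
\emph{Scattering towards the singularity for the wave equation and the linearized Einstein--scalar field system in Kasner spacetimes},
arXiv:2401.08437.

\bibitem[LK64]{LK1964}
E.~M.~Lifshitz and I.~M.~Khalatnikov,
\emph{Problems of relativistic cosmology},
Soviet Phys. Uspekhi \textbf{6} (1964), no.~4, 495--522.

\bibitem[Pet26]{P2026}
O.~Petersen,
\emph{The linear instability of Kasner spacetimes},
arXiv:2609.20809 (September 2026).

\bibitem[Rin09]{R2009}
H.~Ringstr\"om,
\emph{The Cauchy problem in general relativity},
ESI Lectures in Mathematics and Physics, European Mathematical Society, Z\"urich, 2009.

\bibitem[Rin20]{R2020}
H.~Ringstr\"om,
\emph{Linear systems of wave equations on cosmological backgrounds with convergent asymptotics},
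Ast\'erisque \textbf{420} (2020), arXiv:1707.02803.

\bibitem[Rin21]{R2021}
H.~Ringstr\"om,
\emph{Wave equations on silent big bang backgrounds},
arXiv:2101.04939.

\bibitem[SW74]{SW1974}
J.~M.~Stewart and M.~Walker,
\emph{Perturbations of space-times in general relativity},
Proc. Roy. Soc. London Ser. A \textbf{341} (1974), 49--74.

\bibitem[Vas10]{V2010}
A.~Vasy,
\emph{The wave equation on asymptotically de Sitter-like spaces},
Adv. Math. \textbf{223} (2010), 49--97.

\bibitem[Vas13]{V2013}
A.~Vasy,
\emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S.~Dyatlov),
Invent. Math. \textbf{194} (2013), 381--513.

\end{thebibliography}

\end{document}
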